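\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Push}{\operatorname{Push}}
\newcommand{\hp}{\hat{\pi}}

\title{A Reidemeister--Singer theorem for sequences of\\ 3-dimensional handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A description of manifolds by diagrams is most useful when a short list of simple moves relates any two diagrams of one manifold. The model is the theorem of Reidemeister and Singer \cite{Rei,Sin}: two Heegaard splittings of a 3-manifold become isotopic after connected sums with the genus one splitting of $S^3$. Gay and Kirby \cite{GK} proved the analogous statement for trisections of 4-manifolds. In both theorems, the move which raises the genus takes place in a small disk and does not depend on the diagram.

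Trisections have led to several more flexible descriptions of closed 4-manifolds. These are loops of Morse functions on a surface (Gay \cite{Gay}), loops in the cut complex (Kirby and Thompson \cite{KT}), loops in the pants complex (Islambouli and Klug \cite{IK}), and multisections (Islambouli and Naylor \cite{IN}). The known uniqueness theorems for them rest on the UPW move, which turns a cusp of a map to the disk into a Lefschetz singularity and then wrinkles it. On a diagram, this move reroutes every curve which crosses the vanishing cycle. Islambouli and Naylor \cite[Theorem 8.5]{IN} related any two multisections by UPW moves, stabilizations and isotopy. Islambouli \cite{Isl} gave a dictionary between the four descriptions, and showed that each is unique up to UPW moves, commutations and a diffeomorphism of the surface. Here a commutation exchanges two consecutive steps of a loop which take place in disjoint punctured tori.

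In the first half of this paper we show that the UPW move is not needed. It can be replaced by ordinary stabilization, that is, by connected sum with the genus one loop of length two which describes $S^4$. The following is our main theorem, proved as Theorem \ref{thm:main}.

\begin{theorem*}
The set of closed, connected, oriented, smooth 4-manifolds up to diffeomorphism is in bijection with each of the following sets, taken modulo stabilization and overall diffeomorphism:
\begin{itemize}
\item Loops in the cut complex modulo type-0 moves and commutations.
\item Loops in the pants complex modulo A-moves and commutations.
\item Generic loops of Morse functions on a surface modulo torus crossing replacements and commutations.
\item Multisections modulo expansions and contractions.
\end{itemize}
In relating two descriptions of one manifold, all of the stabilizations can be performed at the start.
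\end{theorem*}

Neither stabilizations nor commutations can be left out, even for loops of equal genus (Example \ref{ex:sharp}). We also prove a version up to ambient isotopy in which the number of sectors never changes (Theorem \ref{thm:nsections}).

Following \cite{IN,Isl}, we reduce to trisections by trading one edge of a loop for three edges which commute with all the others. The new observation is that, after an ordinary stabilization, this trade is a single commutation. This gives the following.

\begin{proposition*}
After $n$ stabilizations and some commutations, a loop of genus $g$ and length $n$ describes a $(g+n,g)$-trisection.
\end{proposition*}

We must also compare the different ways of cutting one sector into thin sectors. In \cite[Section 5]{Isl} this is done for the orderings of the curves in one standard Heegaard diagram. Different standard diagrams differ by the Goeritz group of $\#^kS^1\times S^2$, and we treat these using the naturality theorem of Juh\'asz, Thurston and Zemke \cite{JTZ}. For $k=0$ this step is closely related to Powell's conjecture, whose stable form is due to Scharlemann \cite{Sch22} and for which a proof is given in a recent preprint of Iguchi \cite{Igu}. We use neither result.

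The second half of the paper concerns the one remaining global move, the diffeomorphism of the surface. A loop $L$ on a surface $\Sigma$ determines a 4-manifold $X(L)$ containing $\Sigma\times D^2$. We show in Theorem \ref{thm:marked} that this pair is, stably, a complete invariant of the other moves.

\begin{theorem*}
Two loops on $\Sigma$ become related by commutations alone after stabilizing if and only if, after stabilizing, there is a diffeomorphism between their 4-manifolds which is the identity on $\Sigma\times D^2$.
\end{theorem*}

The proof also determines when the last move can be dropped from the main theorem (Corollary \ref{cor:sc}).

\begin{corollary*}
The overall diffeomorphism is unnecessary for the loops describing $X$ if and only if $X$ is simply connected and not spin. If $X$ is simply connected and spin, then the spin structure induced on the surface is the only obstruction.
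\end{corollary*}

For $X=S^4$ this may be compared with Hirose's theorem \cite{Hir} that a mapping class of an unknotted surface extends over $S^4$ exactly when it preserves the Rokhlin form.

\section{Preliminary definitions and constructions}

Manifolds are smooth, connected and oriented, diffeomorphisms preserve orientation, and curves are simple and closed. The letter $\Sigma$ denotes a closed surface, and $\tau_c$ is the Dehn twist about $c$.

\subsection{Paths of handlebodies and their 4-manifolds}

A \textbf{handlebody on $\Sigma$} is a handlebody with boundary $\Sigma$, up to diffeomorphism rel $\Sigma$. Equivalently, it is a cut system up to handle slides. A \textbf{meridian} is a curve, possibly inessential, which bounds a disk in it. Two curves are \textbf{dual} if they meet transversely once. A \textbf{handle} is a pair $T=(a,b)$ of dual curves, and we also write $T$ for the punctured torus which they fill. The \textbf{rotation} $\sigma_T=\tau_a\tau_b\tau_a$ is supported in $T$ and exchanges $a$ and $b$.

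\begin{definition}
Let $T=(a,b)$ be a handle and let $a$ be a meridian of $H$. Then $H$ has a cut system consisting of $a$ and curves disjoint from $T$, and replacing $a$ by $b$ gives a cut system for $\sigma_TH$. We say that $H\to\sigma_TH$ is an edge \textbf{carried by} $T$. The handlebodies on $\Sigma$ and these edges form the \textbf{dual handlebody graph} $D(\Sigma)$ of \cite{Isl}.
\end{definition}

An edge is determined by its ends, and is in general carried by many handles. Loops are oriented, have no base point, and may be constant. By \cite[Sections 2 and 3]{Isl}, loops in $D(\Sigma)$ correspond bijectively to loops in the cut complex modulo type-0 moves, to loops in the pants complex modulo A-moves, and to generic loops of Morse functions modulo torus crossing replacements (and homotopy through generic loops). As in that paper, moves on these objects are defined through the bijections, so we work in $D(\Sigma)$ throughout.

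\begin{definition}
A path is \textbf{standard} if its edges are carried by pairwise disjoint handles. A \textbf{commutation} replaces a subpath $H\to\sigma_TH\to\sigma_{T'}\sigma_TH$, carried by disjoint handles $T$ and $T'$, with $H\to\sigma_{T'}H\to\sigma_{T}\sigma_{T'}H$. We write $\approx$ for the equivalence relation on paths or on loops generated by commutations.
\end{definition}

This is the commutation move of \cite{Isl}. Note that its result depends on the choice of $T$ and $T'$. The ends of a standard path have cut systems $(a_1,\dots,a_m,c_1,\dots,c_k)$ and $(b_1,\dots,b_m,c_1,\dots,c_k)$, where the handles $(a_i,b_i)$ and the curves $c_j$ are all disjoint. They therefore form a Heegaard splitting of $\#^kS^1\times S^2$. Conversely, the two sides of any Heegaard splitting of this manifold are joined by a standard path \cite{Hak,Wal}.

Let $L=(H_1,\dots,H_n)$ be a cyclic sequence of handlebodies on $\Sigma$ with $H_i\cup H_{i+1}\cong\#^{k_i}S^1\times S^2$. Attach thickened copies of the $H_i$ in order around $\Sigma\times D^2$, and fill the boundary components with copies of $\natural^{k_i}S^1\times B^3$. The fillings are unique \cite{LP}. We obtain a closed 4-manifold $X(L)$, cut by the $H_i$ into $n$ \textbf{sectors}. Such a decomposition is an \textbf{$n$-section}, or multisection. We allow $H_i=H_{i+1}$, in which case the sector is a product. Cutting a sector into two sectors is an \textbf{expansion}, and the inverse is a \textbf{contraction}.

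The union of the sectors along a standard path starting at $H$ is $H\times I$ with 2-handles attached along the $b_i$ \cite[Section 3]{IN}. These cancel 1-handles, so the union is $\natural^kS^1\times B^3$ and can serve as one sector. By \cite{LP}, a given sector can conversely be cut up according to any standard path between its two handlebodies. In particular,
\begin{equation}\label{eq:rel}
\text{if } L\approx L', \text{ then } X(L)\cong X(L') \text{ rel } \Sigma\times D^2 .
\end{equation}
A \textbf{trisection loop} is a loop written as a product $P_1P_2P_3$ of three standard paths. It determines a trisection, and every trisection arises in this way.

\subsection{Stabilization}

Let $\Sigma'$ be obtained from $\Sigma$ by replacing a disk with a handle $T=(a,b)$. We write $\Sigma=\Sigma'/T$. For a handlebody $H$ on $\Sigma$, let $H^a$ and $H^b$ be its boundary connected sums with the solid tori whose meridians are $a$ and $b$. We use the same notation for paths.

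\begin{definition}
The \textbf{half-stabilization} of a path $P=(H_0,\dots,H_n)$ and the \textbf{stabilization} of a loop $L=(H_0,\dots,H_n=H_0)$ are
\[
h_TP=(H_0^a,\dots,H_n^a,H_n^b),\qquad s_TL=(H_0^a,\dots,H_n^a,H_n^b,H_0^a).
\]
\end{definition}

A new edge can be commuted past any old edge. Thus, up to $\approx$, the new edges may be placed anywhere, $s_TL$ is symmetric in $a$ and $b$, and both operations are well defined on commutation classes. If $T$ and $T'$ are inserted in different disks, then a single diffeomorphism takes $h_TP$ to $h_{T'}P$ and $s_TL$ to $s_{T'}L$ for all $P$ and $L$. We therefore often omit $T$.

\begin{definition}
For loops on the same surface, we write $L\sim L'$ if $s^mL\approx s^mL'$ for some $m$.
\end{definition}

Geometrically, stabilization is the connected sum, at a point of $\Sigma$, with a genus one multisection of $S^4$ whose diagram is $(a,\dots,a,b,\dots,b)$ up to cyclic order. We use the same word for this operation on $n$-sections. Since it takes place inside $\Sigma\times D^2$,
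\begin{equation}\label{eq:relstab}
\text{if } X(L)\cong X(L') \text{ rel } \Sigma\times D^2, \text{ then } X(sL)\cong X(sL') \text{ rel } \Sigma'\times D^2 .
\end{equation}
If the two new edges are placed in different factors of a trisection loop, the result is a trisection loop for a stabilized trisection. The stabilization of \cite{GK} is the composite of the three possible choices.

\begin{theorem}[Gay--Kirby \cite{GK}]\label{thm:GK}
Every closed 4-manifold has a trisection. Any two trisections of it have stabilizations which are related, preserving the order of the sectors, by a diffeomorphism isotopic to the identity.
\end{theorem}

\subsection{Handle pushes, foot pushes and pants twists}

Let $\psi$ be a mapping class of $\Sigma'/T$. A \textbf{lift} $\tilde\psi$ of $\psi$ is obtained by choosing a representative which is the identity on the disk, and extending by the identity over $T$. We have $\tilde\psi(H^a)=(\psi H)^a$ and $\tilde\psi(H^b)=(\psi H)^b$. A \textbf{handle push} of $T$ is a lift of the trivial class. It drags $T$ around the surface, and it fixes every $H^a$ and $H^b$.

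Next let $b$ be a nonseparating curve on $\Sigma$. Compressing along $b$ gives a closed surface $\Sigma_b$ containing two new disks $p$ and $q$, in either order. Let $\gamma$ be a loop in the unit tangent bundle $U(\Sigma_b\setminus q)$, based over the center of $p$. Dragging $p$ along $\gamma$ gives a mapping class $\Push(\gamma)$ of $\Sigma$ fixing $b$, which we call a \textbf{foot push} of $b$.

Finally, let $x,y,w$ bound an embedded pair of pants in $\Sigma$. They may be inessential or isotopic to one another. We call $A_{x,y}=\tau_w\tau_x^{-1}\tau_y^{-1}$ a \textbf{pants twist}, suppressing the choice of pants from the notation. It drags the hole $x$ once around the hole $y$, or equivalently $y$ around $x$. When $x$ and $y$ bound disks on opposite sides of a Heegaard surface, this is an eyeglass twist in the sense of \cite{FS}.

Let $z$ be the fiber of the unit tangent bundle. Let $x$ be a curve in $\Sigma_b\setminus q$ through the center of $p$, with unit tangent field $\vec x$, and let $x_\pm$ be parallel copies of $x$ passing on the two sides of $p$. With suitable signs we have $\Push(z)=\tau_b$ and $\Push(\vec x)=\tau_{x_+}\tau_{x_-}^{-1}$, so that
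\begin{equation}\label{eq:push}
\Push(z^{-1}\vec x)=A_{b,x_-},\qquad \Push(z\vec x)=A_{b,x_+}^{-1}.
\end{equation}
Every pants twist $A_{b,y}$ arises in this way.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] A foot push of $b$ extends over every handlebody or compression body having $b$ as a meridian, by the identity on the inner boundary. Foot pushes of $b$ act transitively on the curves dual to $b$.
\item[(b)] A pants twist $A_{x,y}$ fixes every handlebody having $x$ or $y$ as a meridian.
\item[(c)] Let $x,d,d'$ bound a pair of pants $Q$, and let $y$ be disjoint from $x$ and dual to both $d$ and $d'$. Then some $A_{x,y}^{\pm1}$ takes $d$ to $d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the extensions in (a) and (b), cut the 3-manifold along the disk bounded by the meridian. The mapping class is the result of an isotopy of the new boundary which returns both copies of the disk to their places. Extend this isotopy over a collar and reglue.

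Two duals of $b$ give embedded arcs from $q$ to $p$ in $\Sigma_b$. Drag $p$ along the first arc up to $q$, and then back out along the second. This takes the first dual to the second up to a power of $\tau_b$, which is also a foot push.

In (c), the curve $y$ meets $Q$ in an arc from $d$ to $d'$. Define $A_{x,y}$ using a path in $Q$ from $x$ to this arc. For one choice of sign, $A_{x,y}^{\pm1}$ drags the hole $x$ parallel to $y$, out of $Q$ through $d'$ and back in through $d$. It takes $d$ to a band sum of $d$ and $x$ inside $Q$, which is $d'$.
\end{proof}

\section{Reduction to trisections}

\subsection{Three paths in genus two}\label{sec:hex}

Let $Q$ be a pair of pants with boundary curves $y_1,y_2,y_3$, and consider its double, a closed surface of genus two. Let $x_i$ be the double of the seam of $Q$ which misses $y_i$. The $x_i$ are pairwise disjoint, as are the $y_i$. The curve $x_i$ is disjoint from $y_i$ and dual to $y_j$ for $j\neq i$. Remove a small disk missing these six curves, and call the result $S$. Each of the triples $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$ bounds a pair of pants in $S$.

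Given two disjoint handles in a surface, we may join them by an arc and identify a neighbourhood of the result with $S$, so that the handles become $(x_2,y_1)$ and $(x_1,y_2)$. A handlebody with meridians $x_1$ and $x_2$ has a cut system consisting of these and some curves outside $S$. Keep the latter curves fixed, and write $[u,v]$ for the handlebody determined by them together with $u,v\subset S$. Then $[x_i,x_j]$ and $[y_i,y_j]$ do not depend on the pair $i\neq j$. Put $M_i=[x_i,y_i]$.

\begin{lemma}\label{lem:hex}
Any two of the three paths $[x_1,x_2]\to M_i\to[y_1,y_2]$ differ by a commutation.
\end{lemma}

\begin{proof}
For $i\neq j$, the handles $(x_j,y_i)$ and $(x_i,y_j)$ are disjoint. Applying their rotations to $[x_i,x_j]$ in the two orders gives the paths through $M_i$ and $M_j$.
\end{proof}

Two of these paths are visible in a stabilized loop. The third one takes over the role of the UPW move.

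\begin{lemma}\label{lem:trade}
Let $H\to K$ be an edge of $D(\Sigma)$, and stabilize $\Sigma$ with a handle $(a,b)$. There is a curve $d$, dual to both $a$ and $b$, such that one commutation changes $H^a\to K^a\to K^b$ into a path whose edges are carried by $(a,d)$ and $(d,b)$.
\end{lemma}

\begin{proof}
Take $(x_2,y_1)=(a,b)$, and let $(x_1,y_2)$ carry the given edge. Then $H^a=[x_1,x_2]$, $K^a=M_2$ and $K^b=[y_1,y_2]$. Use Lemma \ref{lem:hex} to replace $M_2$ by $M_3$. The curves $x_3,b,a,y_3$ form a chain, whose complement in $S$ is connected. Let $d$ be a band sum of $x_3$ and $y_3$ along an arc in this complement. Then $d$ is dual to $a$ and to $b$, and the new path is
\[
H^a=[x_3,a]\longrightarrow[x_3,d]=M_3=[d,y_3]\longrightarrow[b,y_3]=K^b.\qedhere
\]
\end{proof}

\subsection{Distributing the new edges}

\begin{proposition}\label{prop:tri}
If $L$ is a loop of length $n$, then $s^nL\approx P_1P_2P_3$, where each $P_i$ is a standard path of length $n$.
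\end{proposition}

\begin{proof}
Consider a loop $P_1P_2P_3Re$, where the $P_i$ are standard, $R$ is any path, and $e\colon H\to K$ is an edge. We show that its stabilization is commutation equivalent to $P_1'P_2'P_3'R^a$, where $P_i'$ is standard and has one more edge than $P_i$. Starting with constant paths $P_i$ and repeating this $n$ times proves the proposition.

Take $d$ from Lemma \ref{lem:trade} and put $(c_0,c_1,c_2,c_3)=(a,b,d,a)$. For every handlebody $V$ on the unstabilized surface, define
\[
V^{(0)}=V^a,\qquad V^{(i)}=\sigma_{(c_{i-1},c_i)}V^{(i-1)}\quad(i=1,2,3).
\]
We write $f_i$ for any of the edges $V^{(i)}\to V^{(i-1)}$. In the stabilized loop, $e$ has become $H^a\to K^a\to K^b\to K^a$. Lemma \ref{lem:trade} changes this to $K^{(3)}\to K^{(2)}\to K^{(1)}\to K^{(0)}$. Read from $H^a=K^{(3)}$, the loop is now
\[
f_3f_2f_1\,P_1^{(0)}P_2^{(0)}P_3^{(0)}R^{(0)}.
\]

We claim that there are diffeomorphisms $\phi_i$, independent of $V$, with
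\[
\phi_i(a,b)=(c_{i-1},c_i),\qquad \phi_iV^a=V^{(i-1)},\qquad \phi_iV^b=V^{(i)}.
\]
The third equation follows from the first two. Let $\phi_1$ be the identity. Given $\phi_i$, the map $\phi=\phi_i\sigma_{(a,b)}$ takes $a$ to $c_i$ and $V^a$ to $V^{(i)}$. The curve $\phi^{-1}(c_{i+1})$ is dual to $a$, so it equals $\beta(b)$ for a foot push $\beta$ of $a$. Since $\beta$ fixes every $V^a$, we may take $\phi_{i+1}=\phi\beta$. This proves the claim.

It follows that for any path $P$, the path $f_iP^{(i-1)}$ is the image under $\phi_i$ of an edge carried by $(b,a)$ followed by $P^a$. Hence $f_iP^{(i-1)}\approx P^{(i)}f_i$, and both paths are standard if $P$ is. Our loop is therefore commutation equivalent to
\[
\bigl(f_3P_1^{(2)}\bigr)\bigl(f_2P_2^{(1)}\bigr)\bigl(f_1P_3^{(0)}\bigr)R^{(0)},
\]
which has the required form.
\end{proof}

This argument can be run inside a fixed 4-manifold without changing the number of sectors.

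\begin{definition}
A \textbf{transfer} on an $n$-section is an expansion which splits off a sector corresponding to a single edge, followed by a contraction which merges that piece into the neighbouring sector.
\end{definition}

On a diagram, a transfer changes only one of the $n$ cut systems, by handle slides and one type-1 move.

\begin{theorem}\label{thm:nsections}
Let $n\geq3$. Any two $n$-sections of a closed 4-manifold $X$ have stabilizations which are related by transfers and an ambient isotopy.
\end{theorem}

\begin{proof}
Describe an $n$-section by a loop $P_1\cdots P_n$ with standard factors. Suppose that the last nonconstant factor is $P_j$ with $j\geq4$, and let $e$ be its last edge. We use the notation of the previous proof. Stabilize so that the edge carried by $(a,b)$ ends sector $j$ and the edge $f_1$ begins sector $3$. Apply Lemma \ref{lem:trade}, choosing $S$ disjoint from the handles which carry the other edges of $P_j$. Sector $j$ is then described by a standard path ending in $f_3f_2$.

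Move $f_2$ forward, one sector at a time, into sector $2$. Then move $f_3$ forward into sector $1$. Each sector which receives $f_i$ is described by a standard path $f_iP^{(i-1)}\approx P^{(i)}f_i$, so each step is realized in $X$ by a transfer. The total length of $P_4,\dots,P_n$ has dropped by one.

By repetition, we make the last $n-3$ sectors of both $n$-sections into products. Each is then determined up to isotopy by a trisection of $X$, and by Theorem \ref{thm:GK} they become isotopic after further stabilizations. A transfer remains a transfer after a connected sum at a point of the central surface, so all of the stabilizations may be done first.
\end{proof}

\section{Standard paths and the main bijections}

Theorem \ref{thm:GK} matches up the corners of two trisection loops. In this section we match up the paths between the corners.

\subsection{Changing the stabilizing handle}

Fix handlebodies $H$ and $K$ on $\Sigma$, and let $\mathcal P(\Sigma)$ be the set of commutation classes of paths from $H$ to $K$. A \textbf{bubble} is a handle $T=(a,b)$ in which $a$ is a meridian of $H$ and $b$ is a meridian of $K$. A class in $\mathcal P(\Sigma)$ \textbf{splits along} $T$ if it contains $h_TP$ for some path $P$ on $\Sigma/T$.

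\begin{lemma}\label{lem:bubble}
A class which splits along one bubble splits along every bubble disjoint from it.
\end{lemma}

\begin{proof}
Suppose that the class splits along $(a,b)$. Placing the new edge first gives a representative in which every vertex after $H$ has $b$ as a meridian. By Lemma \ref{lem:basic}(b), the class is fixed by every $A_{x,b}$ with $x$ a meridian of $H$ disjoint from $b$. If $x,a,a'$ bound a pair of pants and $a'$ is dual to $b$, then Lemma \ref{lem:basic}(c) shows that the class splits along $(a',b)$. By symmetry, we may likewise slide $b$ over a meridian of $K$ disjoint from $a$.

Identify the two bubbles with $(x_2,y_1)$ and $(x_1,y_2)$ as in Section \ref{sec:hex}. All the $x_i$ are meridians of $H$, and all the $y_i$ are meridians of $K$. Slides over $x_1$, $y_3$ and $x_2$ lead from $(x_2,y_1)$ through $(x_3,y_1)$ and $(x_3,y_2)$ to $(x_1,y_2)$.
\end{proof}

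\begin{lemma}\label{lem:genus2}
Let $S\subset\Sigma$ be a genus two subsurface with one boundary component, containing disjoint bubbles $T$ and $T'$. These define a Heegaard splitting of $S^3$ on the capped-off surface $\hat S$. If $\phi$ is supported in $S$ and preserves both handlebodies on $\hat S$, then $\phi(h_Th_{T'}P)\approx h_Th_{T'}P$ for every $P$.
\end{lemma}

\begin{proof}
The map $\phi$ fixes each vertex of $h_Th_{T'}P$ except the one between the two new edges. These two edges are the boundary connected sum of a fixed handlebody with a path in $D(\hat S)$, and such a sum respects commutations. So we may assume that $\Sigma=\hat S$ and that the path is one of those in Lemma \ref{lem:hex}.

By Goeritz's theorem, in the form proved in \cite[Section 4]{Sch04}, the mapping classes preserving both handlebodies are generated by those which preserve the curve separating the two bubbles, together with the order three symmetry of the model in Section \ref{sec:hex}. The former permute $M_1$ and $M_2$, and the latter permutes $M_1,M_2,M_3$. By Lemma \ref{lem:hex}, each generator fixes the commutation class of the path.
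\end{proof}

\subsection{Naturality}

We recall the case of \cite[Definition 2.32 and Theorem 2.38]{JTZ} which we need. Consider Heegaard diagrams $(\Sigma^\circ,\alpha,\beta)$, with curves taken up to isotopy, of closed 3-manifolds with an open ball removed. The surface $\Sigma^\circ$ has one boundary component. The moves between diagrams are $\alpha$-equivalences and $\beta$-equivalences (sequences of handle slides), stabilizations, destabilizations and diffeomorphisms. A set-valued \textbf{strong Heegaard invariant} assigns a set to each diagram and a bijection to each move, subject to the following axioms.
\begin{enumerate}
\item It is functorial on $\alpha$-equivalences, on $\beta$-equivalences and on diffeomorphisms, and destabilization is inverse to stabilization.
\item It commutes on the distinguished rectangles \cite[Definition 2.29]{JTZ}. These interchange an $\alpha$-equivalence with a $\beta$-equivalence, an equivalence with a stabilization, an equivalence with a diffeomorphism, two stabilizations in disjoint disks, or a stabilization with a diffeomorphism.
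\item A self-diffeomorphism of a diagram which is isotopic to the identity of $\Sigma^\circ$ acts trivially.
\item A simple handleswap \cite[Definition 2.31]{JTZ} acts trivially. This is a particular closed sequence of an $\alpha$-equivalence, a $\beta$-equivalence and a diffeomorphism, all supported in a summand which is a genus two diagram of $S^3$.
\end{enumerate}

\begin{theorem}[Juh\'asz--Thurston--Zemke \cite{JTZ}]\label{thm:JTZ}
Consider sequences of moves through diagrams embedded in one punctured 3-manifold, in which every diffeomorphism is isotopic in that manifold, rel boundary, to the inclusion of its domain. The bijection which a strong Heegaard invariant assigns to such a sequence depends only on the first and last diagrams.
\end{theorem}

Fix surfaces $S_0=D^2,S_1,S_2,\dots$, each obtained from the previous one by replacing an interior disk with a handle $(a_i,b_i)$. Given a diagram, let $\Sigma^m=\Sigma^\circ\cup S_m$, with the handlebodies determined by $\alpha\cup\{a_i\}$ and $\beta\cup\{b_i\}$. Let $\tau_\partial$ be the twist about $\partial\Sigma^\circ$. Define
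\[
F(\Sigma^\circ,\alpha,\beta)=\varinjlim_m\ \mathcal P(\Sigma^m)/\langle\tau_\partial\rangle ,
\]
where the maps are half-stabilizations. Two ways of gluing in $S_m$ give surfaces which are identified canonically up to isotopy and powers of $\tau_\partial$, so $F$ is well defined. Let equivalences act by the identity, diffeomorphisms in the obvious way, and the stabilization which adds a bubble $T\subset\Sigma^\circ$ by $h_T$. The last map is defined on the limit because edges carried by disjoint handles commute.

\begin{lemma}\label{lem:strong}
$F$ is a strong Heegaard invariant.
\end{lemma}

\begin{proof}
We first check that $h_T$ is a bijection. Any class in its target splits along $(a_{m+1},b_{m+1})$ at the next stage of the limit, and hence along $T$ by Lemma \ref{lem:bubble}. So $h_T$ is onto. Suppose that $h_TP\approx\tau_\partial^jh_TP'=h_T\tau_\partial^jP'$ for paths $P,P'$ on $\Sigma^m$. Since all half-stabilizations are related by diffeomorphisms independent of the path, $P$ and $\tau_\partial^jP'$ have the same image in $\mathcal P(\Sigma^{m+1})$. So $h_T$ is injective. Let destabilization act by its inverse.

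Axiom 1 is clear. Axiom 3 holds because such a diffeomorphism extends to a power of $\tau_\partial$. In Axiom 2, disjoint stabilizations commute because their new edges do. For an $\alpha$-equivalence and a stabilization with bubble $(a,b)$, place the new edge first. Then $h_TP$ is determined by $P$, its initial handlebody, and the compression along $b$, none of which is affected by an $\alpha$-equivalence. For a $\beta$-equivalence, place the new edge last. The other rectangles commute by construction. Finally, by surjectivity, every element of $F$ has the form $h_Th_{T'}P$ for two disjoint bubbles in the genus two summand of Axiom 4. That axiom now follows from Lemma \ref{lem:genus2}.
\end{proof}

\begin{proposition}\label{prop:thin}
If $P$ and $P'$ are standard paths with the same ends, then $h^mP\approx h^mP'$ for some $m$. Consequently, trisection loops $L$ and $L'$ with the same three corners satisfy $L\sim L'$.
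\end{proposition}

\begin{proof}
Let the ends form the splitting $Y=H\cup_\Sigma K\cong\#^kS^1\times S^2$. Some diffeomorphism $\phi$ of $\Sigma$ takes the curves $a_i,b_i,c_j$ of $P$ to those of $P'$. Then $\phi P=P'$, and $\phi$ extends to a diffeomorphism $\Phi$ of $Y$.

The curves of $P$ exhibit the splitting as the double of a genus $k$ handlebody $V$, stabilized inside a ball $B'$. Choose a small ball $B\subset B'$ meeting $\Sigma$ in a disk, and isotope $\Phi$, preserving $\Sigma$, to be the identity on $B$. By theorems of Laudenbach and Cerf \cite{Lau,Cer}, a diffeomorphism of $Y$ which fixes $B$ and acts trivially on $\pi_1$ is isotopic rel $B$ to a product of twists about the $k$ standard spheres (see also \cite[Section 2]{HW}). These twists are doubles of disk twists of $V$. Moreover, every automorphism of $\pi_1V=\pi_1Y$ is induced by a diffeomorphism of $V$ fixing a given half-ball. So $\Phi$ is isotopic rel $B$ to a map $\Theta$ which is the identity on $B'$ and is elsewhere the double of a diffeomorphism of $V$. Such a map fixes every vertex of $P$. Replacing $\Phi$ with $\Phi\Theta^{-1}$, we may assume that $\Phi$ is isotopic to the identity rel $B$.

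Let $(\Sigma^\circ,\alpha,\beta)$ be a diagram of the splitting of $Y\setminus\operatorname{int}B$. It is joined to $(\Sigma^\circ,\phi\alpha,\phi\beta)$ by the diffeomorphism $\phi$, and also by two equivalences. By Theorem \ref{thm:JTZ} and Lemma \ref{lem:strong}, $\phi$ acts trivially on $F$. Thus $h^mP'\approx\tau_\partial^jh^mP$ for some $m$ and $j$. Since $\tau_\partial$ fixes every vertex of $h^mP$, the first statement follows.

For the second, stabilize $m$ times, placing one new edge of each pair at the end of $P_1$ and the other outside $P_1$. Then exchange $h^mP_1$ for $h^mP_1'$. Treat the other two factors in the same way.
\end{proof}

\subsection{The main bijections}

\begin{theorem}\label{thm:main}
Every closed 4-manifold is $X(L)$ for some loop $L$. Two loops satisfy $X(L)\cong X(L')$ if and only if $\psi(s^mL)\approx s^{m'}L'$ for some $m,m'$ and some diffeomorphism $\psi$ of the stabilized surfaces. Two multisections have diffeomorphic 4-manifolds if and only if they have stabilizations related by expansions, contractions and a diffeomorphism.
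\end{theorem}

\begin{proof}
Existence follows from Theorem \ref{thm:GK}, and none of the moves changes the 4-manifold. Suppose that $X(L)\cong X(L')$. By Proposition \ref{prop:tri}, stabilizations and commutations turn $L$ and $L'$ into trisection loops. By Theorem \ref{thm:GK}, after more of these moves, a diffeomorphism of the central surfaces takes the corners of the first loop to those of the second. Proposition \ref{prop:thin} finishes the comparison. Since stabilization respects $\approx$ and diffeomorphisms lift, the stabilizations may all be done first.

For multisections, add product sectors so that both have the same number $n\geq3$ of sectors, and apply Theorem \ref{thm:nsections}.
\end{proof}

Together with the dictionary of \cite{Isl}, this gives the bijections stated in the introduction.

\begin{example}\label{ex:sharp}
Let $(a,b)$ be a handle on the torus. For $k\geq1$, let $L_k$ be the loop of solid tori with meridians $a,b,a,\tau_a^{2k}(b)$. Then $X(L_k)$ is the double of a disk bundle over $S^2$ with Euler number $\pm2k$, so it is $S^2\times S^2$. In any stabilization of $L_k$, wherever the new edges are placed, the union of two vertices has first homology with torsion $0$ or $\mathbb Z/2k$, and the latter occurs. So stabilizations and diffeomorphisms do not relate different $L_k$. Nor do commutations and diffeomorphisms, since a torus does not contain two disjoint handles. The same loops show that transfers are needed in Theorem \ref{thm:nsections}.
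\end{example}

\section{Mapping classes realized by commutations}

To remove the diffeomorphism from Theorem \ref{thm:main}, we need to understand the group
\[
G(L)=\{\psi \mid \psi L\sim L\}
\]
of mapping classes of $\Sigma$. It depends only on the $\sim$ class of $L$, and $\psi\in G(L)$ if and only if a lift of $\psi$ lies in $G(sL)$. Our first elements come from a classical relation in the braid group of the torus \cite{Bir}.

\begin{lemma}\label{lem:pants}
If each of $x$ and $y$ is a meridian of some vertex of $L$, then every pants twist $A_{x,y}$ lies in $G(L)$.
\end{lemma}

\begin{proof}
Stabilize with a handle $(a,b)$ inside the pair of pants, which becomes a torus with three holes $x,y,w$. Let $x$ be a meridian of the vertex $H$. The loop $sL$ is commutation equivalent to $L^a$ with one excursion to $H^b$. Each vertex of this loop has $a$ or $x$ as a meridian, so every $A_{x,a}$ lies in $G(sL)$ by Lemma \ref{lem:basic}(b). Symmetrically, every $A_{y,b}$ lies in $G(sL)$.

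Model the torus on the square $[-1,1]^2$, with horizontal side $a$ and vertical side $b$. Put small holes $x,y,w$ at $(\frac12,0)$, $(0,\frac12)$, $(\frac34,\frac34)$. Let $\xi$ translate $x$ to the right once around its horizontal circle, and let $\eta$ translate $y$ downwards once around its vertical circle $\gamma$. Up to twists about $x$ and $y$, which commute with both maps, $\xi$ and $\eta$ are of the forms $A_{x,a}^{\pm1}$ and $A_{y,b}^{\pm1}$. So the commutators of $\xi^{\pm1}$ and $\eta^{\pm1}$ lie in $G(sL)$.

The map $\xi\eta\xi^{-1}$ moves $y$ along $\xi(\gamma)=\ell\gamma$, where $\ell$ runs from $y$ to the origin, out to $x$, around $x$ and back. Hence one of these commutators moves $y$ along $\ell$ by translation. This is a pants twist on $x$ and $y$, or its inverse. Since $\ell$ misses $a\cup b$, it is a lift of $A_{x,y}^{\pm1}$.
\end{proof}

\subsection{Admissible handles}

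For a manifold $M$, let $\hp(M)$ be the fundamental group of the oriented frame bundle of $TM\oplus\mathbb R^r$, for large $r$. The fiber gives a central element $z$ of order at most two, with quotient $\pi_1(M)$. Immersions with trivialized normal bundle induce homomorphisms, and van Kampen's theorem applies. For a surface, $\hp(\Sigma)=\pi_1(U\Sigma)/\langle z^2\rangle$. A normally framed circle $c$, such as a curve on a surface, gives a loop of frames $\vec c$. We put $\hat c=z\vec c$. Attaching a 2-handle along $c$ kills $\hat c$, and changing the framing by a full turn multiplies $\hat c$ by $z$.

\begin{definition}
A \textbf{labelling} of $\Sigma$ is an epimorphism $\lambda\colon\hp(\Sigma)\to\Gamma$, up to conjugation in $\Gamma$. A curve $c$ is \textbf{admissible} if $\lambda(\hat c)=1$. A handle is admissible if both of its curves are. A handlebody or compression body is admissible if its meridians are, that is, if $\lambda$ factors through its group $\hp$.
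\end{definition}

A band sum of disjoint admissible curves is admissible, since it bounds a disk once 2-handles are attached along them. If $\Sigma=\Sigma'/(a,b)$, then attaching 2-handles to opposite sides of $\Sigma'\times I$ along $a$ and $b$ gives $\Sigma\times I$. So labellings of $\Sigma$ correspond to labellings of $\Sigma'$ for which $(a,b)$ is admissible. We denote corresponding labellings by the same letter.

A loop gives the labelling $\lambda_L\colon\hp(\Sigma\times D^2)\to\hp(X(L))$. Its kernel is normally generated by the classes $\hat x$ of the meridians of the vertices of $L$. Thus $\lambda_{sL}$ corresponds to $\lambda_L$. By \eqref{eq:rel}, $\ker\lambda_L$ depends only on the $\sim$ class of $L$.

Suppose that $b$ is admissible and nonseparating. Then $\lambda$ extends over the trace of the compression along $b$, so it is defined on $\hp(\Sigma_b)$. If $a$ is dual to $b$ and $a'=\Push(\gamma)(a)$, then, with the base point at $p$,
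\begin{equation}\label{eq:dual}
\lambda(\hat a')=\lambda(\hat a)\lambda(\gamma).
\end{equation}
Indeed, regard $a$ as an arc from $q$ to $p$, and base $\gamma$ at its final tangent vector. During the push the arc moves by an isotopy while this vector traces out $\gamma$. So $\vec a'$ is homotopic rel ends to $\vec a$ followed by $\gamma$.

\begin{definition}
A foot push $\Push(\gamma)$ of $b$ is \textbf{admissible} if $b$ belongs to an admissible handle and $\lambda(\gamma)=1$. Let $N(\lambda)$ be the group generated by the admissible foot pushes, and by the rotations and handle pushes of admissible handles.
\end{definition}

We record three properties.
\begin{enumerate}
\item[(N1)] Any two admissible duals of an admissible curve $b$ are related by an admissible foot push of $b$. This follows from Lemma \ref{lem:basic}(a) and \eqref{eq:dual}.
\item[(N2)] $N(\lambda)$ preserves $\lambda$. Indeed, if we pull back $\lambda$ by a generator associated with $T=(a,b)$, then $T$ remains admissible and the labelling of $\Sigma/T\cong\Sigma_b$ is unchanged.
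\item[(N3)] Every lift of an element of $N(\lambda)$ lies in the group $N(\lambda)$ of the stabilized surface. Indeed, each generator has a lift which is a generator of the same kind, and two lifts differ by a handle push.
\end{enumerate}

\begin{proposition}\label{prop:NG}
For every loop $L$ we have $N(\lambda_L)\subset G(L)$.
\end{proposition}

\begin{proof}
Say that $L$ \textbf{splits along} a handle $T=(a,b)$ if $L\sim s_TL_0$ for some loop $L_0$ on $\Sigma/T$. This condition is symmetric in $a$ and $b$. Suppose first that it holds. The rotation and the handle pushes of $T$ fix the commutation class of $s_TL_0$, so they lie in $G(L)$.

For foot pushes of $b$, identify $\Sigma_b$ with $\Sigma/T$. The kernel of $\lambda_L$ on $\pi_1U(\Sigma_b\setminus q)$ is normally generated by the elements $z^{\pm1}\vec x$, where $x$ is a meridian of a vertex $H$ of $L_0$. Here we include the inessential curves around $q$. By \eqref{eq:push}, the corresponding pushes have the form $A_{b,y}^{\pm1}$ with $y$ a meridian of $H^b$. So do their conjugates by foot pushes of $b$, since foot pushes fix $b$ and $H^b$. All of these lie in $G(L)$ by Lemma \ref{lem:pants}, applied to a representative of $s_TL_0$ which passes through $H^b$. Thus every admissible foot push of $b$, and likewise of $a$, lies in $G(L)$. By (N1), it follows that $L$ also splits along any handle obtained from $T$ by replacing one curve with an admissible dual of the other.

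Now let $(a,b)$ be any admissible handle. The loop $sL$ splits along a new handle $(a_0,b_0)$ disjoint from it. Let $w$ be a band sum of $b$ and $b_0$ along an arc which otherwise misses both handles. It is admissible, and dual to both $a$ and $a_0$. So $sL$ splits successively along $(a_0,w)$, $(a,w)$ and $(a,b)$. The generators of $N(\lambda_L)$ associated with $(a,b)$ therefore have lifts in $G(sL)$, and so they lie in $G(L)$.
\end{proof}

\subsection{Compression bodies and handlebodies}

For the rest of this section we fix a labelling $\lambda\colon\hp(\Sigma)\to\Gamma$. We show that successively larger families of mapping classes lie in $N(\lambda)$ after stabilizing.

\begin{lemma}\label{lem:comp}
Let $C$ be an admissible compression body with outer boundary $\Sigma$ and connected inner boundary $\partial_-C$, such that $\hp(\partial_-C)$ maps onto $\Gamma$. If $\psi$ preserves $\lambda$ and extends over $C$ by the identity on $\partial_-C$, then $\psi\in N(\lambda)$.
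\end{lemma}

\begin{proof}
We induct on the number $k$ of 1-handles of $C$. If $k=0$, then $\psi$ is homotopic to the identity, and so is trivial. Let $k\geq1$, and let $N_C$ consist of the elements of $N(\lambda)$ which extend over $C$ by the identity on $\partial_-C$. A complete system is a set of $k$ disjoint meridians whose disks cut $C$ into $\partial_-C\times I$. By \eqref{eq:dual} and the surjectivity hypothesis, each member of a complete system has an admissible dual.

Let $b$ and $b'$ be distinct members of one complete system, and extend them to disjoint handles $(a,b)$ and $(a',b')$. The surface obtained by compressing along both curves still maps onto $\Gamma$. So we can make $a'$ admissible by a foot push of $b'$ which avoids $(a,b)$, and then make $a$ admissible by a foot push of $b$ which avoids the new $(a',b')$. Let $w$ be a band sum of $b$ and $b'$ along an arc which otherwise misses the handles. By Lemma \ref{lem:basic}(c), some $A_{b',a}^{\pm1}$ takes $b$ to $w$, and some $A_{b,a'}^{\pm1}$ takes $b'$ to $w$. By \eqref{eq:push}, these are admissible foot pushes of $b'$ and of $b$, so they lie in $N_C$. Thus a complete system lies in one orbit of $N_C$.

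Any two complete systems are related by isotopies and handle slides \cite[Appendix B]{Bon}, and a slide leaves at least one curve unchanged. Hence all members of all complete systems lie in one orbit. Fix such a curve $b$ and an admissible handle $T=(a,b)$. After composing $\psi$ with an element of $N_C$, we may assume that it fixes $b$. By (N1) and (N2), we may assume that it also fixes $a$. Composing with $\sigma_T^2\in N_C$ if necessary, we may assume that $\psi$ is the identity on $T$. It is then a lift of a mapping class $\psi_0$ of $\Sigma/T$.

The disk in $C$ bounded by $\partial T$ is unique up to isotopy, and it separates a solid torus from a compression body with $k-1$ one-handles. So $\psi_0$ satisfies the hypotheses for this compression body. The lemma follows by induction and (N3).
\end{proof}

\begin{lemma}\label{lem:hb}
Suppose that $\psi$ preserves $\lambda$ and an admissible handlebody $H$ of genus $g$. Then the lifts of $\psi$ to the $g$-fold stabilization of $\Sigma$ lie in $N(\lambda)$.
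\end{lemma}

\begin{proof}
Represent $\psi$ by a diffeomorphism of $H$ which is the identity near a disk $\Delta\subset\Sigma$ containing the base point. After dragging $\Delta$ around a loop, we may assume that $\lambda\psi_*=\lambda$ exactly, and not just up to conjugation. Stabilize $g$ times inside $\Delta$, so that $H$ becomes an admissible handlebody $H'=H\natural V$. Let $\tilde\psi$ be the extension of $\psi$ by the identity on $V$. By (N3), it suffices to treat this lift. Let $H_-$ and $V_-$ be obtained from $H$ and $V$ by removing open collars. We may assume that $\psi(H_-)=H_-$.

Let $u_1,\dots,u_g$ be a basis of $\pi_1H$, and let $v_1,\dots,v_g$ be the basis of $\pi_1V$ given by the new handles. The $v_i$ are trivial in $\Gamma/\langle\lambda(z)\rangle$. Sliding one foot of the $i$th handle of $V$ around $u_i$, for each $i$, gives a diffeomorphism $\theta$ of $H'$ with $\theta_*v_i=v_iu_i$. It is the identity on $H_-$ and near an arc from $H_-$ to the base point. So $\lambda\theta_*$ agrees with $\lambda$ on $\hp(H)$, and maps $\hp(V)$ onto $\Gamma$. These two groups generate $\hp(H')$, and checking on each of them shows that $\lambda\theta_*\tilde\psi_*=\lambda\theta_*$.

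Therefore $\psi'=\theta\tilde\psi\theta^{-1}$ preserves $\lambda$. It is the identity on $\theta(V_-)$, while $\psi'^{-1}\tilde\psi$ is the identity on $H_-$. The exteriors of $\theta(V_-)$ and of $H_-$ in $H'$ are admissible compression bodies whose inner boundaries map onto $\Gamma$. By Lemma \ref{lem:comp}, both $\psi'$ and $\psi'^{-1}\tilde\psi$ lie in $N(\lambda)$.
\end{proof}

\begin{proposition}\label{prop:bord}
Let $\psi$ preserve $\lambda$, let $H$ be an admissible handlebody, and let $M=H\cup_\Sigma\psi H$. Suppose that $M$ bounds a compact 4-manifold $W$ such that $\lambda$ factors through $\hp(W)$. Then the lifts of $\psi$ to some stabilization of $\Sigma$ lie in $N(\lambda)$.
\end{proposition}

\begin{proof}
We first trade handles to make $W$ a 2-handlebody. Build $W$ on $M$ without 0-handles. Let $W_1$ be the union of a collar and the 1-handles, and let $M_1$ be its upper boundary. Choose disjoint framed circles $\ell_i\subset M_1$, each running once over one 1-handle and missing the others. Since $\hp(M)$ maps onto $\Gamma$, we can choose their homotopy classes and framings so that $\lambda(\hat\ell_i)=1$. Then $\lambda$ extends over the trace $Z$ of surgery on these circles, and $W_1\cup Z\cong M\times I$. Replace $W_1$ in $W$ by $Z$ turned upside down. The new manifold $W$ still has boundary $M$, and $\lambda$ still factors through $\hp(W)$. It is built on $M$ from handles of index at least two, so it is a 2-handlebody.

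Every Heegaard surface of $M$ inherits a labelling from $\hp(M)\to\Gamma$. Call a splitting \emph{good} if its two handlebodies are joined by a path of admissible handlebodies. Goodness is preserved by isotopy and, by half-stabilizing the path, by stabilization. By \cite[Section 2]{IN}, a 2-handlebody with connected boundary has a bisection. That is, there is a splitting $M=J_1\cup J_3$ whose surface bounds a handlebody $J_2\subset W$ cutting $W$ into two 4-dimensional 1-handlebodies. The three $J_i$ are admissible, since their meridians are trivial in $\hp(W)$. Join $J_1$ to $J_2$ and $J_2$ to $J_3$ by standard paths. Each vertex of these paths has a cut system made of meridians of the $J_i$, so the splitting is good.

By the Reidemeister--Singer theorem, some stabilization of $H\cup\psi H$ is good. We write it as $H^a\cup(\psi H)^b$, with the superscripts referring to all of the new handles. Extend the path through the new handles so that it ends at $(\psi H)^a=\tilde\psi(H^a)$. A handle which carries an edge between admissible handlebodies is admissible. So the product $\nu$ of the rotations along the path lies in $N(\lambda)$ and takes $H^a$ to $\tilde\psi(H^a)$. Apply Lemma \ref{lem:hb} to $\nu^{-1}\tilde\psi$, and use (N3).
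\end{proof}

\section{Loops on a fixed surface}

We can now classify loops without allowing diffeomorphisms of the surface.

\begin{theorem}\label{thm:marked}
Let $L$ and $L'$ be loops in $D(\Sigma)$. Then $L\sim L'$ if and only if, for some $m$, there is a diffeomorphism $X(s^mL)\to X(s^mL')$ which is the identity on the product neighbourhood of the central surface.
\end{theorem}

\begin{proof}
Necessity is \eqref{eq:rel}. For sufficiency, note that by \eqref{eq:rel} and \eqref{eq:relstab} the hypothesis survives commutations and simultaneous stabilizations. By Proposition \ref{prop:tri}, we may therefore assume that $L$ and $L'$ are trisection loops for two trisections of one manifold $X$, which coincide in a neighbourhood $\Sigma\times D^2$ of their common central surface. Stabilize both trisections near the same points of $\Sigma$. By Theorem \ref{thm:GK}, we may assume in addition that a diffeomorphism $\Psi$ of $X$, isotopic to the identity, takes the first trisection to the second. Put $\psi=\Psi|_\Sigma$. By Proposition \ref{prop:thin} we have $\psi L\sim L'$, so it remains to show that $\psi\in G(L)$.

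Let $H\subset X$ be one of the handlebodies of the first trisection, and let $K=\Psi(H)$. These agree near $\Sigma$, so $\Psi$ preserves the normal framing of $\Sigma$ up to homotopy. Since $\Psi$ is isotopic to the identity, it follows that $\psi$ preserves $\lambda_L$.

Let $E$ be the exterior of $\Sigma$ in $X$. There are maps $f,f'\colon E\to\mathbb R/\mathbb Z$ with regular fibers $H\cap E$ and $K\cap E$ over $0$, both equal to the projection on $\partial E=\Sigma\times S^1$. Up to homotopy, $E$ is obtained from $\partial E$ by attaching cells of dimension at least two. So $H^1(E)\to H^1(\partial E)$ is injective, and $f$ and $f'$ are homotopic. They lift to proper real functions $\tilde f,\tilde f'$ on the same infinite cyclic cover, with bounded difference. For a large integer $t$, the set
\[
W=\{\tilde f\geq0\}\cap\{\tilde f'\leq t\}
\]
is a compact 4-manifold with boundary $H\cup(\Sigma\times I)\cup K\cong H\cup_\Sigma\psi H$. The covering map immerses $W$ in $X$, compatibly with the framing of $\Sigma$. Hence $\lambda_L$ factors through $\hp(W)$. By Propositions \ref{prop:bord} and \ref{prop:NG}, a lift of $\psi$ lies in $G(s^jL)$ for some $j$, and so $\psi\in G(L)$.
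\end{proof}

The group $\hp(X)$ is trivial exactly when $X$ is simply connected and not spin. If $X(L)$ is simply connected and spin, then $\hp(X(L))=\langle z\rangle\cong\mathbb Z/2$, and $\lambda_L$ is the spin structure which $X(L)$ induces on $\Sigma$. It corresponds to the unique quadratic refinement of the mod 2 intersection form which vanishes on all of the curves in the cut systems of $L$.

\begin{corollary}\label{cor:sc}
Let $L$ and $L'$ be loops in $D(\Sigma)$ describing the same 4-manifold $X$.
\begin{enumerate}
\item[(a)] If $X$ is simply connected and not spin, then $L\sim L'$.
\item[(b)] If $X$ is simply connected and spin, then $L\sim L'$ if and only if they induce the same spin structure on $\Sigma$.
\item[(c)] If $X$ is spin or is not simply connected, and $\Sigma$ has positive genus, then $\psi L\not\sim L$ for some mapping class $\psi$.
\end{enumerate}
\end{corollary}

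\begin{proof}
The condition in (b) is necessary because $\ker\lambda_L$ is an invariant of $\sim$. In (a) and (b) we may thus assume that $\lambda_L=\lambda_{L'}$. By Theorem \ref{thm:main}, after stabilizing we have $\psi L\approx L'$ for some $\psi$, and $\psi$ preserves $\lambda_L$. Every closed oriented 3-manifold bounds an oriented 4-manifold, and every closed spin 3-manifold bounds a spin 4-manifold. So Proposition \ref{prop:bord} applies, with $H$ any vertex of $L$, and $\psi\in G(L)$ by Proposition \ref{prop:NG}.

For (c), suppose that $\psi L\sim L$ for every $\psi$. Then $\ker\lambda_L$ is invariant under all mapping classes. One nonseparating curve is admissible, so all of them are, and hence $\pi_1X=1$. For any handle $(a,b)$, the curves $a$, $b$ and $\tau_b(a)$ are admissible, so \eqref{eq:dual} gives $\lambda_L(z)=1$. Thus $\hp(X)$ is trivial, contrary to the hypothesis.
\end{proof}

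\end{document}
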